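# On the Admissible Expansion Histories of Inhomogeneous Dust Cosmologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatially averaged Einstein equations for irrotational dust leave one function of time undetermined. We determine which of their solutions are averages of actual spacetimes. For any cosmological constant and any finite interval of regular evolution, two explicit inequalities, one for the mean density and one for the "backreaction term", hold on every comoving domain. They are also complete: every history obeying them is a limit of histories of compact domains, and it is attained exactly, by an open domain of finite volume, on any compact time interval where they are strict. A single solution of the full field equations, a thin world tube, contains all these domains. We deduce the optimal bound on the averaged acceleration and the maximal lifetime of a static domain without cosmological term.

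## 1. Motivation and Bounds on the Average Expansion

### 1.1 Which Averages Exist?

Given a solution of the averaged Einstein equations, is there a spacetime of which it is the average? The general expansion law of Buchert and Ehlers [1] and its relativistic version [2], both reviewed in [3], do not say. Any volume history solves them once the "backreaction term" is defined accordingly.

The system is therefore closed by an extra assumption: scaling laws [4, 5], unions of Friedmannian regions [6, 7] or, recently, the DESI data [8]. Topology closes it in 2+1 dimensions, while the corresponding identity in 3+1 dimensions brings in the Weyl tensor [9].

Some necessary conditions are known. Closest to the present work is Räsänen [10]. For $\Lambda=0$ he obtained $H_{\cal D}t\le1$ and, assuming $\langle\theta^2\rangle_{\cal D}\le9/t^2$, the bound $q_{\cal D}\ge2-2/(H_{\cal D}t)^2$ on the deceleration parameter. The first of these is akin to the area monotonicity theorems of Lorentzian comparison geometry (see [11]). We shall replace both by optimal conditions and prove a converse. To our knowledge, neither has been available.

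### 1.2 Setting the Stage

We call a solution *regular on* $(0,T)$ if it is a smooth metric $-dt^2+g_{ij}dX^idX^j$ on $(0,T)\times\Sigma$ that solves Einstein's equations for dust with velocity $\partial_t$ and density $\varrho>0$. The ends of the interval may or may not be singular.

Put $J=\sqrt{\det g_{ij}}$. A comoving domain $\cal D$ has volume $V=\int_{\cal D}J\,d^3X$ and constant mass $M$. With $a_{\cal D}\propto V^{1/3}$, $H_{\cal D}=\dot a_{\cal D}/a_{\cal D}$ and $\langle\varrho\rangle_{\cal D}=M/V$, the averaged equations read [2, 3]

$$
3\frac{\ddot a_{\cal D}}{a_{\cal D}}+4\pi G\langle\varrho\rangle_{\cal D}-\Lambda=Q_{\cal D},\qquad
6H_{\cal D}^2-16\pi G\langle\varrho\rangle_{\cal D}-2\Lambda+\langle{\cal R}\rangle_{\cal D}=-Q_{\cal D},\tag{1}
$$

where $Q_{\cal D}=\frac23(\langle\theta^2\rangle_{\cal D}-\langle\theta\rangle_{\cal D}^2)-2\langle\sigma^2\rangle_{\cal D}$.

A *history* is any pair $(V,M)$ of a smooth positive function on $(0,T)$ and a positive number. Reading (1) as definitions of $Q_{\cal D}$ and $\langle{\cal R}\rangle_{\cal D}$ turns every history into a solution of the averaged system, and all solutions arise in this way.

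For a single fluid element let $a=J^{1/3}$, $h=\dot a/a=\theta/3$ and $\mu^3=\frac{4\pi G}{3}\varrho J$, which is constant in time. With $\lambda=\Lambda/3$, Raychaudhuri's equation becomes

$$
N(a,\mu):=\ddot a-\lambda a+\frac{\mu^3}{a^2}=-\frac23\sigma^2a\le0 .\tag{2}
$$

### 1.3 A Friedmannian Yardstick

Let $a_F$ be the Friedmann solution of $N(a_F,1)=0$ with Big Bang at $0$ and Big Crunch at $T$. Its maximum $a_*$ is fixed by

$$
\frac T2=\int_0^1\left[2a_*^{-3}(u^{-1}-1)-\lambda(1-u^2)\right]^{-1/2}du .
$$

On the range $\lambda a_*^3<1$ the integral increases strictly with $a_*$. It runs from $0$ to $\infty$ if $\lambda\ge0$, and from $0$ to $\pi/(2\sqrt{-\lambda})$ if $\lambda<0$. In the latter case we assume $T<\pi/\sqrt{-\lambda}$. Nothing is lost by this, since the density bound below excludes longer intervals as $a_*\to\infty$. Thus $a_F$ exists and is unique. We write

$$
H_F=\dot a_F/a_F,\qquad \varrho_F=3/(4\pi Ga_F^3).
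$$

We also need two empty models. Let $\ddot\varphi=\lambda\varphi$ with $\varphi(0)=0$, $\dot\varphi(0)=1$, and let $\chi(t)=\varphi(T-t)$. Define

$$
h_+=\dot\varphi/\varphi,\qquad h_-=\dot\chi/\chi,\qquad P(h)=(h_+-h)(h-h_-).\tag{3}
$$

For $\Lambda=0$ we have $h_+=1/t$ and $h_-=-1/(T-t)$.

The Wronskian $a_F\dot\varphi-\dot a_F\varphi$ has derivative $\varphi/a_F^2>0$, and it vanishes at $t=0$, where $a_F\propto t^{2/3}$ to leading order. Together with time reflection this gives $h_-<H_F<h_+$.

### 1.4 A Completeness Principle for Average Models

We call a history *admissible* if, throughout $(0,T)$,

$$
\langle\varrho\rangle_{\cal D}\le\varrho_F,\tag{4a}
$$

$$
Q_{\cal D}\le6P(H_{\cal D})-6\,\frac{\langle\varrho\rangle_{\cal D}}{\varrho_F}\,P(H_F).\tag{4b}
$$

Our main result is the following *Completeness Principle*.

*Fix $\Lambda$ and $T$.*

*(i) In any solution regular on $(0,T)$, every compact domain, with or without boundary, has an admissible history. Inequality (4b) even holds with $Q_{\cal D}+2\langle\sigma^2\rangle_{\cal D}$ on the left.*

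*Conversely, there is one solution, smooth on $[0,T]\times\Sigma$ with $\Sigma$ diffeomorphic to $\mathbb R^3$, with these properties.*

*(ii) Every admissible history is a limit of histories of compact domains homeomorphic to a ball. The masses converge, and the volumes converge with all derivatives, locally uniformly on $(0,T)$.*

*(iii) Let $(V,M)$ be admissible, with (4a) and (4b) strict on a compact interval $I\subset(0,T)$. Then some domain, diffeomorphic to an open ball, has mass exactly $M$ and volume exactly $V(t)$ for all $t\in I$.*

Inequality (4a) is a familiar kind of focusing estimate. The first term of (4b) is what the variance inequality of Bhatia and Davis [12] yields from $h_-\le h\le h_+$. The new content lies in the matter term of (4b) and in the converse.

The conditions have a hidden linear structure. Introduce

$$
{\cal L}=\partial_t^2-2(h_++h_-)\partial_t+6h_+h_--\Lambda .
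$$

For any positive function $a$, differentiation gives

$$
{\cal L}a^3=3a^2(\ddot a-\lambda a)-6a^3P(\dot a/a).\tag{5}
$$

Apply this to $V$ and to $a_F^3$, and use (1). For the *excess volume* $W:=V-M/\varrho_F$ we find

$$
\frac{{\cal L}W}{V}=Q_{\cal D}-6P(H_{\cal D})+6\frac{\langle\varrho\rangle_{\cal D}}{\varrho_F}P(H_F).\tag{6}
$$

Admissibility therefore means $W\ge0$ and ${\cal L}W\le0$.

By (5), $\cal L$ annihilates $\varphi^3$ and $\chi^3$. The variable $\xi=(\varphi/\chi)^3$ increases from $0$ to $\infty$, and

$$
{\cal L}W=\chi^3\dot\xi^2\,\frac{d^2}{d\xi^2}\frac{W}{\chi^3},
$$

because both sides are second-order operators with the same leading coefficient and the same kernel. Hence *a history is admissible precisely if $W/\chi^3$ is a non-negative concave function of $\xi$.*

### 1.5 Following a Single Fluid Element

We now prove (i). Consider one fluid element, and divide $a$ by $\mu$ so that $N(a,1)\le0$.

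We shall use a comparison rule. Let $\hat a>0$ satisfy $N(\hat a,1)\ge0$ on an open subinterval, with $\limsup(\hat a-a)\le0$ at both ends. Then $\hat a\le a$ there. Otherwise $u=(\hat a-a)/(\varphi+\chi)$ would have a positive interior maximum, at which

$$
0\ge(\varphi+\chi)\ddot u=(\partial_t^2-\lambda)(\hat a-a)\ge a^{-2}-\hat a^{-2}>0 .
$$

The choice $\hat a=a_F$ gives $a\ge a_F$, that is, $\varrho\le\varrho_F$ pointwise. This proves (4a).

Next fix $t_1$ and put $f=a(t_1)/a_F(t_1)\ge1$. On $(0,t_1)$ consider

$$
\hat a=f^{-2}a_F+(f-f^{-2})\,\frac{a_F(t_1)}{\varphi(t_1)}\,\varphi .
$$

Since $a_F/\varphi$ decreases, $\hat a\le fa_F$. Therefore

$$
(\partial_t^2-\lambda)\hat a=-(fa_F)^{-2}\ge-\hat a^{-2}.
$$

Moreover $\hat a(0)=0$ and $\hat a(t_1)=a(t_1)$. The rule gives $\hat a\le a$, and hence $\dot a(t_1)\le\dot{\hat a}(t_1)$. At $t_1$ it follows that

$$
a(h_+-h)\ge h_+\hat a-\dot{\hat a}=f^{-2}a_F(h_+-H_F).
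$$

Multiply by $a^2=f^2a_F^2$, and repeat the argument on $(t_1,T)$ with $\chi$ in place of $\varphi$. This yields

$$
a^3(h_+-h)\ge a_F^3(h_+-H_F)>0,\qquad a^3(h-h_-)\ge a_F^3(H_F-h_-)>0 .\tag{7}
$$

If $h\ge H_F$, multiply the first inequality by $h-h_-\ge H_F-h_-$. If $h\le H_F$, multiply the second by $h_+-h\ge h_+-H_F$. In both cases

$$
a^3P(h)\ge a_F^3P(H_F).
$$

Restoring $\mu$ and using (2) and (5), we obtain

$$
{\cal L}\left(J-\mu^3a_F^3\right)=-2\sigma^2J-6\left[JP(h)-\mu^3a_F^3P(H_F)\right]\le-2\sigma^2J .
$$

The operator $\cal L$ is linear and is the same for all fluid elements. Integration over $\cal D$ therefore gives ${\cal L}W\le-2V\langle\sigma^2\rangle_{\cal D}$. By (6), part (i) follows. **q.e.d.**

Only Eq. (2) was used, so (i) also holds for irrotational dust in Newtonian cosmology.

## 2. Realizing Average Models in General Relativity

### 2.1 Decomposing a History

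Let $\cal C$ be the set of pairs $(a,\mu)$, with $a\in C^\infty[0,T]$ positive and $\mu>0$, such that $N(a,\mu)<0$ on the closed interval. The function $\mu^3/a^2$ is convex and homogeneous of degree one. Hence $N$ is subadditive and $\cal C$ is an open convex cone. By a *mixture* we mean a finite sum

$$
\sum_j\left(a_j^3,\ \frac{3\mu_j^3}{4\pi G}\right),\qquad(a_j,\mu_j)\in{\cal C}.
$$

We first show that *every admissible history is a limit of mixtures*, in the sense of (ii). Write $(V,M)=(M/\varrho_F,M)+(W,0)$ and treat the two summands in turn.

For the first, take $0<c<1$ and set

$$
a(t)=a_F\!\left(\tfrac T2+c\,(t-\tfrac T2)\right),\qquad\mu^3=c^2-(1-c^2)(|\lambda|a_*^3+1).
$$

Then $N(a,\mu)\le-(1-c^2)/a^2$, so the pair lies in $\cal C$ for $c$ close to $1$. It tends to $(a_F,1)$ as $c\to1$. Multiplying by $(4\pi GM/3)^{1/3}$ gives the required approximation.

For the second, let $F(\xi)=W/\chi^3$. As a non-negative concave function it has the representation

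$$
F(\xi)=F(0+)+F'(\infty)\,\xi+\int_0^\infty\min(\xi,s)\,|F''(s)|\,ds .
$$

Fix a compact range of $\xi$. Values of $s$ outside this range contribute an affine function with non-negative coefficients. After a smooth cutoff we therefore have, on that range,

$$
F(\xi)=c_0+c_1\xi+\int\min(\xi,s)f(s)\,ds,\qquad c_0,c_1\ge0,\quad 0\le f\in C_c^\infty(0,\infty).
$$

Replace the minimum by $k_n(\xi,s)=(\xi^{-n}+s^{-n})^{-1/n}$. The integral becomes $\xi^2\int k_n(1,s)f(\xi s)\,ds$, which converges with all derivatives as $n\to\infty$. For fixed $n$ it can be approximated in the same sense by Riemann sums.

Thus $W$ is approximated by non-negative combinations of the cubes of $\chi$, of $\varphi$, and of functions

$$
a=\frac{\varphi\tilde\chi}{(\varphi^{3n}+\tilde\chi^{3n})^{1/(3n)}},\qquad\tilde\chi=s^{1/3}\chi .
$$

Each of these is smooth on $[0,T]$ and is a concave, degree-one homogeneous function of $(\varphi,\chi)$. Each therefore obeys $\ddot a\le\lambda a$. Adding an arbitrarily small element of $\cal C$ to $(a,0)$ produces an element of $\cal C$. This completes the approximation.

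It remains to place these fluid elements in one connected solution of *all* of Einstein's equations, for the whole time interval.

### 2.2 Evolving Sideways

We shall prescribe data on a timelike hypersurface $z=0$ ruled by flow lines. Such a surface is characteristic for dust, so the Cauchy–Kovalevskaya theorem does not apply. (A related degeneracy is treated, in spherical symmetry, in [13].)

Write $p=(t,x,y)$. For a vector-valued unknown $g$, put $U=\partial_z^2g$, and let $\mathbf j$ collect all its other derivatives of order at most two, including $g$ itself. The data $g$ and $\partial_zg$ at $z=0$ determine the value $\mathbf j^\circ(p)$ of $\mathbf j$ there. We need the following *Existence Rule*.

*Consider the system*

$$
\partial_z^2g={\cal F}(p,\mathbf j,v),\qquad\partial_tv={\cal G}(p,\mathbf j,v),\qquad v|_{t=0}=0,\tag{8}
$$

*with data at $z=0$ that are analytic near $K=[0,T]\times\{(x_0,0)\}$. Let $\cal F$ and $\cal G$ be affine in $v$, with coefficients analytic near $\{(p,\mathbf j^\circ(p)):p\in K\}$. Then (8) has a unique analytic solution near $K\times\{z=0\}$.*

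The proof uses Nagumo's weights [14] in a Banach algebra, as is customary for Goursat problems [15]. We give it because we need the full interval $[0,T]$.

For complex $p$ and small $\delta\le1$, put

$$
d(p)=\delta-\max\{{\rm dist}(t,[0,T]),\,|x-x_0|,\,|y|\},\qquad\Omega=\{d>0\}.
$$

For $0<\varepsilon\le1/e$, consider series $f=\sum f_n(p)z^n$ with coefficients holomorphic on $\Omega$ and finite norm

$$
\|f\|=\sum_n\varepsilon^n\sup_\Omega d^n|f_n| .
$$

They form a Banach algebra. Cauchy's estimate on a disc of radius $d/(n+1)$ gives

$$
\sup d^{n+1}|\partial_\alpha f_n|\le e(n+1)\sup d^n|f_n|,\qquad\alpha\in\{t,x,y\}.
$$

With $Z=\int_0^zdz$ it follows that $\|Z\|\le\varepsilon$ and $\|Z\partial_\alpha\|\le e\varepsilon$.

Take $U$ as the unknown, so that $g=g|_0+z\,\partial_zg|_0+Z^2U$. Each component of $\eta:=\mathbf j-\mathbf j^\circ$ is $z$ times a known bounded function, plus one of

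$$
Z^2U,\quad ZU,\quad Z(Z\partial_\alpha)U,\quad (Z\partial_\alpha)U,\quad(Z\partial_\alpha)(Z\partial_\beta)U .
$$

Hence $\|\eta\|\le{\rm const}\cdot\varepsilon(1+\|U\|)$, and the map $U\mapsto\eta$ has Lipschitz constant $O(\varepsilon)$.

For small $\delta$, the coefficients of $\cal F$ and $\cal G$ are power series in $\eta$ with Cauchy bounds uniform on $\Omega$. On some ball $\|\eta\|\le\eta_0$ they therefore define bounded Lipschitz maps into the algebra, with constants independent of $\varepsilon$.

The equation for $v$ has the form $v=\int_0^t({\cal A}v+{\cal B})\,dt$. We integrate along the segment from $0$ to $t$, on which $d$ is at least $d(p)$ by convexity. The $k$-th term of the Neumann series then has norm at most

$$
(T+1)^{k}\|{\cal A}\|^{k-1}\|{\cal B}\|/k!\,.
$$

The series converges however large $T$ is, and its sum is bounded and Lipschitz in $\eta$.

Consequently $\eta\mapsto{\cal F}$ is Lipschitz and bounded by some $R$, uniformly in $\varepsilon$. For small $\varepsilon$, the map $U\mapsto{\cal F}$ is a contraction of the ball $\|U\|\le R$. Its fixed point gives a solution holomorphic for $|z|<\varepsilon d(p)$. The Taylor coefficients in $z$ are determined recursively by linear ordinary differential equations, so the solution is unique, and it is real for real data. **q.e.d.**

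### 2.3 A Filament of Dust

We can now show that, along a line of fluid elements, Einstein's equations impose nothing beyond Raychaudhuri's inequality.

*Let $a(t,x)$ and $\mu(x)$ be analytic on $[0,T]\times\mathbb R$, with $(a(\cdot,x),\mu(x))\in\cal C$ for every $x$. Then there is an analytic dust solution on $[0,T]\times\Sigma_0$, where $\Sigma_0\subset\mathbb R^3$ is a connected neighbourhood of the $x$-axis, such that $J=a^3$ and $\frac{4\pi G}{3}\varrho J=\mu^3$ on the axis.*

For any metric $-dt^2+g_{ij}dX^idX^j$, put $u=\partial_t$ and *define* $\varrho=3\mu(x)^3/(4\pi GJ)$. Since $u$ is geodesic and $\varrho J$ is constant in time, the tensor

$$
E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}-8\pi G\varrho\,u_\mu u_\nu
$$

is divergence-free. Let $S=E-\frac12({\rm tr}\,E)\,g$. We shall solve $S_{\alpha\beta}=0$ for $\alpha,\beta\in\{t,x,y\}$ and obtain the remaining equations from the Bianchi identity. Indices $b,c$ run over $x,y$.

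**Reduction to (8).** With $\Theta_{ij}=\frac12\dot g_{ij}$, the usual expressions for the Ricci tensor give

$$
\begin{aligned}
S_{bc}&=-\tfrac12g^{zz}U_{bc}+(\text{a function of }x,\mathbf j),\\
S_{tb}&=\nabla_j\Theta^j{}_b-\partial_b\theta=\partial_t\Gamma_b+(\text{a function of }g,\partial g),\\
S_{tt}&=-\partial_t^2\ln J-\Theta^i{}_j\Theta^j{}_i+\Lambda-3\mu^3/J,
\end{aligned}
$$

where $\Gamma_b=\frac12g^{kl}(\partial_kg_{lb}-\partial_bg_{kl})$. We impose the six equations

$$
S_{bc}=0,\qquad\partial_zS_{tb}=0,\qquad\partial_z^2S_{tt}=0,\tag{9}
$$

and introduce

$$
v_b=\partial_z\Gamma_b,\qquad v_0=\partial_z^2\ln J,\qquad v_1=\partial_tv_0+\Theta^{ij}U_{ij}.
$$

Let $\simeq$ denote equality up to functions of $x$ and $\mathbf j$. The first equation in (9) and the definitions of $v_b$ and $v_0$ read

$$
\begin{aligned}
g^{zz}U_{bc}&\simeq0,\\
g^{zz}U_{zb}+g^{zc}U_{bc}&\simeq2v_b,\\
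g^{zz}U_{zz}+2g^{zb}U_{zb}+g^{bc}U_{bc}&\simeq2v_0 .
\end{aligned}
$$

This system is triangular with $g^{zz}>0$. It is therefore equivalent to $U={\cal F}(p,\mathbf j,v)$, with $\cal F$ affine in $v$.

The only third derivatives in $\partial_z^2(\Theta^i{}_j\Theta^j{}_i)$ occur in the term

$$
\Theta^{ij}\partial_tU_{ij}=\partial_t(\Theta^{ij}U_{ij})-(\partial_t\Theta^{ij})\,U_{ij}.
$$

Hence the other two equations in (9) express $\partial_tv_b$ and $\partial_tv_1$ as affine functions of $U$, with coefficients depending on $x$ and $\mathbf j$. Together with $\partial_tv_0=v_1-\Theta^{ij}U_{ij}$, this is a system of the form (8).

**Data at $z=0$.** We take $g_{ij}={\rm diag}(A^2,B^2,C^2)$, constructed as follows. Since $N(a,\mu)<0$, the function

$$
\kappa(t,x)=\int_0^t\sqrt{-\frac{3N(a,\mu)}{2a}}\;dt
$$

is analytic. Put $B=ae^{-\kappa}$, independently of $y$.

We determine $A(t,x,y)$ by requiring the metric $\gamma=-dt^2+A^2dx^2+B^2dy^2$ to have scalar curvature $2\Lambda$:

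$$
\frac{\ddot A}A+\frac{\ddot B}B+\frac{\dot A\dot B}{AB}-\frac1{AB}\left[\partial_x\frac{\partial_xB}{A}+\partial_y\frac{\partial_yA}{B}\right]=\Lambda .\tag{10}
$$

This equation can be solved for $\partial_y^2A$. The ordinary Cauchy–Kovalevskaya theorem gives a solution near $y=0$, with $A=ae^{\kappa}$ and $\partial_yA=0$ at $y=0$.

We determine $C$ from the linear equation

$$
\ddot C+\left(\frac{\ddot A}A+\frac{\ddot B}B-\Lambda\right)C=-\frac{3\mu^3}{AB},\qquad(C,\dot C)=(a,\dot a)\ \text{ at }t=0,\tag{11}
$$

which is the condition $S_{tt}=0$. At $y=0$ its solution is $C=a$, because there

$$
\frac{\ddot A}A+\frac{\ddot B}B+\frac{\ddot a}a=3\frac{\ddot a}a+2\dot\kappa^2=\Lambda-\frac{3\mu^3}{a^3}.
$$

Thus $C>0$ for small $y$, and $J=a^3$ on the axis.

Finally, we set all components of $\partial_zg_{ij}$ to zero except $\psi_b=\partial_zg_{zb}$. The expression $S_{tb}$ is linear in spatial derivatives. At $z=0$ the condition $S_{tb}=0$ is therefore a linear ordinary differential system for $\psi_b$, with leading term $\dot\psi_b/(2C^2)$. We solve it on $[0,T]$ with $\psi_b=0$ at $t=0$.

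**Verification.** The *Existence Rule* solves (9) near each flow line through the axis. By uniqueness these solutions patch together.

At $z=0$ we have arranged $S_{tb}=S_{tt}=0$. We also have $\partial_zS_{tt}=0$ there. Indeed, $S_{tt}$ contains no spatial derivatives and is even under $g_{zb}\to-g_{zb}$, while $g_{zb}$ vanishes at $z=0$ and no other component varies to first order in $z$. So (9) implies $S_{\alpha\beta}=0$ throughout.

Let $n$ be the unit normal to the surfaces $z={\rm const}$. Since $S_{\alpha\beta}=0$, we can write

$$
E=n\otimes\omega+\omega\otimes n-\omega(n)\,g,\qquad\omega=E(n,\cdot).
$$

The identity ${\rm div}\,E=0$ then expresses $\nabla_n\omega$ linearly and homogeneously through $\omega$ and its tangential derivatives.

The surface $z=0$ is totally geodesic, because $g_{z\alpha}$ and $\partial_zg_{\alpha\beta}$ vanish on it. By Codazzi's equation the tangential part of $\omega$ vanishes there. By Gauss' equation and (10), $\omega(n)=-\frac12R[\gamma]+\Lambda=0$ there as well. All $z$-derivatives of $\omega$ then vanish at $z=0$, and analyticity gives $E=0$. **q.e.d.**

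### 2.4 One Spacetime for All Histories

Choose a dense sequence $(a_n,\mu_n)$ in $\cal C$, with polynomials $a_n$, and set

$$
\big(a(t,x),\mu(x)\big)=\sum_{n\ge1}e^{-(x-x_n)^2}\big(a_n(t),\mu_n\big).
$$

Starting from $x_0=0$, take each $x_n$ so large that:

- the $n$-th term is below $2^{-n}$ for complex $|t|\le T+n$, $|x|\le x_{n-1}+n$;
- the sum of the earlier terms is below $2^{-n}$ for $x=x_n$, $|t|\le T+1$.

The series is entire, and by subadditivity it lies in $\cal C$ for every real $x$. Its value at $x_n$ differs from $(a_n,\mu_n)$ by a quantity tending to zero with all derivatives. Subsection 2.3 thus gives a solution on $[0,T]\times\Sigma_0$ whose fluid elements approximate every member of $\cal C$.

To have enough volume of each kind available, we unwind this solution. Take a smooth regular curve $c:\mathbb R\to\Sigma_0$ that, as $s\to+\infty$, visits every ball of a countable base infinitely often. On each visit it runs repeatedly around a small circle in that ball. With a normal frame $e_1,e_2$ along the curve, define

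$$
\Sigma=\{(s,\zeta)\in\mathbb R\times\mathbb R^2:|\zeta|<r(s)\},\qquad\Pi(s,\zeta)=c(s)+\zeta^1e_1(s)+\zeta^2e_2(s).
$$

For a sufficiently small smooth $r>0$, the map $\Pi$ is a local diffeomorphism into $\Sigma_0$. During a visit we keep $r$ constant and the image inside the ball, and we take enough laps to accumulate coordinate volume at least $2$.

We pull the solution back to $[0,T]\times\Sigma$ by $\Pi$. This is the spacetime of the *Completeness Principle*. Its domains will be made of *pieces*

$$
\{s_0\le s\le s_1,\ |\zeta|\le\epsilon(s)\},\qquad0<\epsilon<r .
$$

Given $s_0$ and a mixture, there is a piece with $s_1>s_0+1$ whose history is arbitrarily close to that mixture. For each term $(a_j,\mu_j)$, select a separate later visit to a ball on which all fluid elements are close to $(a_j,\mu_j)$, and choose $\epsilon$ there so as to enclose unit coordinate volume. Elsewhere take $\epsilon$ very small. The remaining contribution is then negligible, since each time derivative of $J$ is bounded on compact sets. For the same reason, $\epsilon$ can be joined smoothly to a preceding piece.

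Pieces are compact topological balls. Together with Subsection 2.1, this proves (ii).

For (iii), let $\cal K$ be the closure of the set of mixtures in the Fréchet space $C^\infty(I)\times\mathbb R$. It is a convex cone containing the restrictions of all admissible histories.

The given history $Y_0=(V,M)|_I$ is an interior point of $\cal K$. Indeed, a small change of $(V,M)$ changes $W$ on $I$ by $\delta V-\delta M/\varrho_F$. This extends to a smooth function that is small in $C^2$ and supported near $I$, where $W>0$ and ${\cal L}W<0$. The changed history is therefore still admissible.

Suppose that $n$ consecutive pieces have been chosen, and that the remainder $Y_n$, which is $Y_0$ minus their total history, is interior to $\cal K$. Choose $0<\tau<1$ so that $\tau Y_n$ is within distance $2^{-n-1}$ of zero. Then choose the next piece so close to $(1-\tau)Y_n$ that the new remainder, being near the interior point $\tau Y_n$, is interior to $\cal K$ and within $2^{-n}$ of zero.

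The remainders tend to zero. The interior of the union of all pieces is diffeomorphic to an open ball, and it has mass $M$ and volume $V$ on $I$.

The averages in (1) exist on this domain and have the prescribed values. By Subsection 1.5, $\varrho$ and $\theta$ are bounded on it for $t\in I$. The second derivatives of the volumes of the finite unions converge, so Raychaudhuri's equation and monotone convergence show that $\sigma^2$ is integrable. By the Hamiltonian constraint, so is $\cal R$. Equations (1) for the finite unions therefore pass to the limit.

All three parts of the *Completeness Principle* are now proved. **q.e.d.**

### 2.5 No Hidden Equation of State

By (ii), any continuous relation among finitely many derivatives of $a_{\cal D}$, $\langle\varrho\rangle_{\cal D}$, $Q_{\cal D}$ and $\langle{\cal R}\rangle_{\cal D}$, whether an equation or a non-strict inequality, is a consequence of (1) and (4) if it holds on all compact domains regular on $(0,T)$.

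Over short times there is no restriction at all: *every solution of the averaged equations is realized exactly near any given instant.* To see this, subtract from $V$ the volume $V_1$ of a Friedmann region of mass $M$, chosen so that $V_1=V/2$ at that instant. As the interval shrinks around the instant, $h_+\to\infty$ and $h_-\to-\infty$ uniformly. Equation (5) then gives ${\cal L}(V-V_1)<0$, while $V-V_1>0$. Since $(V_1,M)$ is admissible by (i), the history $(V,M)$ obeys (4) strictly, and (iii) applies.

The restrictions thus concern how long a proposed closure can last. We give two examples, both for $\Lambda=0$.

### 2.6 Dust That Lasts Forever

If $T\ge2t$, then $P(H_{\cal D})\le t^{-2}-H_{\cal D}^2$, and (4b) is already strictly stronger than the acceleration bound of [10].

As $T\to\infty$, the yardstick becomes the Einstein–de Sitter model, with $\varrho_F=1/(6\pi Gt^2)$ and $H_F=2/(3t)$, while $h_-\to0$. For dust regular at all $t>0$ we obtain

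$$
Q_{\cal D}\le6H_{\cal D}\left(\frac1t-H_{\cal D}\right)-8\pi G\langle\varrho\rangle_{\cal D}.
$$

In terms of $q_{\cal D}=-\ddot a_{\cal D}/(a_{\cal D}H_{\cal D}^2)$ and $\Omega_m^{\cal D}=8\pi G\langle\varrho\rangle_{\cal D}/(3H_{\cal D}^2)$, this reads

$$
q_{\cal D}\ge2-\frac2{H_{\cal D}t}+\frac32\Omega_m^{\cal D}.\tag{12}
$$

Together with the density bound, it says that $W_\infty=V-6\pi GMt^2$ is a non-negative concave function of $t^3$.

Conversely, this property implies admissibility for every $T$. The Einstein–de Sitter part is admissible by (i), and both brackets in

$$
{\cal L}W_\infty=\left(\ddot W_\infty-\frac2t\dot W_\infty\right)+\frac2{T-t}\left(\dot W_\infty-\frac3tW_\infty\right)
$$

are non-positive. Wiltshire's tracker solution [7] has $W_\infty\propto t^3$, so it attains equality in (12) at all times.

Now suppose that backreaction imitates a flat Friedmann model with Big Bang at $t=0$ and a dark energy component of positive density and equation of state $w(t)<0$. Then

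$$
q_{\cal D}=\tfrac12+\tfrac32w\,(1-\Omega_m^{\cal D})<\tfrac12 ,
$$

and integrating $\partial_tH_{\cal D}^{-1}=1+q_{\cal D}$ gives $H_{\cal D}t>2/3$. On the other hand, (12) becomes

$$
\frac2{H_{\cal D}t}\ge3-\frac32(1+w)(1-\Omega_m^{\cal D}).
$$

Hence $w>-1$ at every instant. This excludes the ΛCDM history at every epoch. It also excludes the baseline closure of [8], which has $w\le-1$ at redshifts above about $0.4$. Irrotational dust can follow such histories only if the domain contains fluid elements that become singular in finite time, for instance by shell-crossing.

### 2.7 Einstein's Cosmos on Borrowed Time

The averaged equations admit a static cosmos without cosmological term, with $H_{\cal D}=0$ and $Q_{\cal D}=4\pi G\langle\varrho\rangle_{\cal D}$ [3, 16]. We can now say how long a domain can remain in this state.

Choose units with $T=2\pi$. The yardstick is the cycloid

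$$
a_F=1+\cos\beta,\qquad t=\pi+s,\qquad s=\beta+\sin\beta,\qquad|\beta|<\pi ,
$$

with $H_F=-\sin\beta/a_F^2$. Inequality (4b) becomes $4\pi G\langle\varrho\rangle_{\cal D}\,\Phi\le6$, where

$$
\Phi=t(T-t)\left[1+2a_F^3P(H_F)\right]=(\pi^2-s^2)(2a_F-3)+2a_F^3+4sa_F\sin\beta .
$$

The function $\Phi$ is even in $\beta$, and

$$
\frac12\frac{d\Phi}{d\beta}=sa_F(2a_F-3)-(\pi^2-s^2+a_F^2)\sin\beta .
$$

For $\pi/3\le\beta<\pi$ this is negative, since $2a_F\le3$. For $0<\beta<\pi/3$ it is negative too, since the first term is at most $4\beta$ and the subtracted term exceeds $14\beta/\pi$.

Thus $\max\Phi=\Phi(0)=\pi^2+16$. In general units, (4b) is equivalent to

$$
T^2\le\frac{6\pi}{(\pi^2+16)\,G\langle\varrho\rangle_{\cal D}}.\tag{13}
$$

Condition (4a), which reads $T^2\le3\pi/(8G\langle\varrho\rangle_{\cal D})$, is weaker. No compact domain, of any shape or topology, stays static for longer than (13) allows. By (ii) and (iii) the constant is optimal: every shorter duration is approached by compact domains and attained exactly by an open one.

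### 2.8 What Remains Open

Part (i) applies to every compact domain, including a whole closed space section. The converse uses the freedom to choose the domain. Its examples are thin and long, the space $\Sigma$ is incomplete, and the tube is not claimed to lie in a globally hyperbolic cosmology. The domains in (iii) are not compact.

Closed space sections, or domains of controlled shape, may therefore obey further restrictions. In particular, the question raised in [3] of a topological counterpart to the Newtonian *Construction Principle* is not settled here. The present result shows that any condition on the averages beyond (4) has to rest on such additional hypotheses.

## References

[1] T. Buchert and J. Ehlers, Astron. Astrophys. **320**, 1 (1997).

[2] T. Buchert, Gen. Rel. Grav. **32**, 105 (2000), gr-qc/9906015.

[3] T. Buchert, *On average properties of inhomogeneous cosmologies*, gr-qc/0001056.

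[4] T. Buchert, J. Larena and J.-M. Alimi, Class. Quantum Grav. **23**, 6379 (2006).

[5] Z. Davari and S. Appleby, *Can relativistic averaging mimic dark energy?*, arXiv:2612.05125.

[6] S. Räsänen, *Accelerated expansion from structure formation*, astro-ph/0607626.

[7] D. L. Wiltshire, *Exact solution to the averaging problem in cosmology*, arXiv:0709.0732.

[8] T. Buchert, *Closure of averaged Einstein equations by DESI data*, arXiv:2611.31041.

[9] L. Brunswic and T. Buchert, *Gauss–Bonnet–Chern approach to the averaged Universe*, arXiv:2002.08336.

[10] S. Räsänen, *Constraints on backreaction in dust universes*, astro-ph/0504005, Eqs. (14) and (15).

[11] F. Cavalletti and A. Mondino, *A sharp isoperimetric-type inequality for Lorentzian spaces satisfying timelike Ricci lower bounds*, arXiv:2401.03949.

[12] R. Bhatia and C. Davis, Amer. Math. Monthly **107**, 353 (2000).

[13] D. Bick, *Caustics in the spherically symmetric Einstein-dust system*, arXiv:2512.07812.

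[14] M. Nagumo, Japan. J. Math. **18**, 41 (1942); W. Walter, Amer. Math. Monthly **92**, 115 (1985).

[15] C. Wagschal, J. Math. Pures Appl. **58**, 309 (1979).

[16] T. Buchert, Class. Quantum Grav. **23**, 817 (2006).
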